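# A short proof of the exponential approximation theorem for Fu's Hermitian Yang–Mills metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu constructed approximate Hermitian Yang–Mills metrics on rank two bundles over a collapsing product of elliptic curves. Fu and Zhang recently proved that they are exponentially close to the exact metrics in every $C^k$ norm. We give a short, self-contained proof of this theorem, which contains the main theorems of Fu's paper. The estimates use only the maximum principle, the mean value inequality, the gradient estimate for Poisson's equation, and the positivity of one fixed eigenvalue.

## 1. Introduction

Let $B$ and $T$ be copies of $\mathbb C/(\mathbb Z+i\mathbb Z)$, with flat coordinates $z$ and $w$. Give $X=B\times T$ the Kähler metrics
$$\omega_\epsilon=\tfrac i2\,\epsilon^{-1}dz\wedge d\bar z+\tfrac i2\,\epsilon\,dw\wedge d\bar w .$$
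They all have the same volume form, of total volume one.

Let $T^*$ be the dual torus and $\mathcal P$ the Poincaré bundle on $T^*\times T$. Let $Y\subset B\times T^*$ be a smooth curve with projections $\varphi:Y\to B$ and $q:Y\to T^*$, where $\varphi$ is a double cover with $n>0$ branch points. Let $\mathcal N$ be a line bundle of degree $n/2$ on $Y$. Equivalently, $\mathcal N=K_Y^{1/2}\otimes\varphi^*K_B^{-1/2}\otimes\mathcal F$ with $\deg\mathcal F=0$. Put
$$V=(\varphi\times\mathrm{id}_T)_*\big((q\times\mathrm{id}_T)^*\mathcal P\otimes\mathrm{pr}_Y^*\mathcal N\big).$$

This rank two bundle has degree zero and is $\omega_\epsilon$-stable for small $\epsilon$ [FMW]. It therefore has a Hermitian Yang–Mills metric $H_{1,\epsilon}$, whose curvature satisfies $\Lambda_{\omega_\epsilon}\Theta(H_{1,\epsilon})=0$ [Do, UY]. As in [Fu1] and [FZ], these facts are part of the setting of the problem.

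Fu [Fu1] constructed approximate solutions $H_{0,\epsilon}$, which we recall in Section 2. Define $H_\epsilon$ by $H_{1,\epsilon}(\cdot,\cdot)=H_{0,\epsilon}(H_\epsilon\cdot,\cdot)$. Its determinant is constant (see Section 5), and we scale $H_{1,\epsilon}$ so that $\det H_\epsilon=1$.

**Theorem.** *There is $c>0$ with the following property. For each $k\ge0$ there is $N$ such that, for all sufficiently small $\epsilon$,*
$$\|\Lambda_{\omega_\epsilon}\Theta(H_{0,\epsilon})\|_{C^k}+\|H_\epsilon-\mathrm{Id}\|_{C^k}\le\epsilon^{-N}e^{-c/\epsilon}.$$

The norms are taken in the coordinates $z,w$. One may use either fixed frames of $V$ or the $H_{0,\epsilon}$-unitary frames of [Fu1].

### Previous results

Fu [Fu1, Theorems 2, 3 and 5] proved the following for arbitrarily large $l$:

- $\|\Lambda_{\omega_\epsilon}\Theta(H_{0,\epsilon})\|_{C^k}=O(\epsilon^l)$;
- if $\|H_\epsilon-\mathrm{Id}\|_{C^0}=O(\epsilon^l)$, then $\|H_\epsilon-\mathrm{Id}\|_{C^k}=O(\epsilon^{l-3k-15/2})$;
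- $\inf_X\operatorname{tr}H_\epsilon\le2+O(\epsilon^l)$.

The $C^0$ estimate was left open. In [Fu2] he made these bounds exponential, with the second still conditional. The best known result is due to Fu and Zhang [FZ, Theorems 1.1 and 1.2]. They proved the $C^0$ estimate and bounded both terms in the Theorem by $C_ke^{-c_k/\epsilon}$. All these statements follow at once from the Theorem. For the analogous problem for Hitchin's equations, see [MSWW, MS].

### What is new

Apart from the rate $c$ being independent of $k$, the statement is that of Fu and Zhang. Our contribution is a simpler proof, which replaces three parts of the existing argument.

1. **The local model.** The papers [Fu1, Fu2, FZ] reduce it to a radial ODE. They use monotonicity properties, proved in [Fu1] with the Gidas–Ni–Nirenberg theorem, together with integral estimates. We use three explicit barriers and need no symmetry, monotonicity or ODE.

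2. **The $C^0$ estimate.** The proof in [FZ] runs a Moser iteration on $\operatorname{tr}H_\epsilon$. This requires a Sobolev inequality for the collapsing metrics, derived in [Fu1] from isoperimetric estimates. We work instead with the squared norm of the trace-free part of $H_\epsilon$. For this quantity any polynomial loss is harmless, so the Euclidean mean value inequality on one small ball is enough.

3. **Higher derivatives.** In [Fu1, §8] and [Fu2] these come from $L^2$ estimates of all orders and the Gagliardo–Nirenberg and Sobolev inequalities. We apply the gradient estimate for Poisson's equation once for each order.

We keep two ideas from the earlier work. One is the use of an exponential barrier [Fu2, FZ]. The other, due to [FZ], is to obtain a Poincaré inequality by comparing $H_{0,\epsilon}$ with a fixed metric. No lemma of [Fu1], [Fu2] or [FZ] is used.

## 2. The approximate metric

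For a metric $H$ on $V$, write
$$K(H)=\tfrac i2\Lambda_{\omega_\epsilon}\Theta(H)=\epsilon\,\Theta_{z\bar z}+\epsilon^{-1}\Theta_{w\bar w}.$$

**Local form of $V$.** The pullback of $\mathcal P$ to $\mathbb C\times T$, with coordinates $(w^*,w)$, is the trivial Hermitian line bundle with holomorphic structure $\bar\partial-\pi i\,w^*d\bar w$. Over a small disc $D\subset B$, lift $q$ to a holomorphic function $w^*$ on $\varphi^{-1}(D)$. Multiplication by $w^*$ is an endomorphism $\Phi$ of $\mathcal E=\varphi_*\mathcal N|_D$. Then $V|_{D\times T}$ is the pullback of $\mathcal E$ with holomorphic structure $\bar\partial-\pi i\,\Phi\,d\bar w$.

If $H$ is pulled back from a metric on $\mathcal E$, its Chern connection is $\nabla^{\mathcal E}-\pi i(\Phi\,d\bar w+\Phi^*dw)$. Hence
$$K(H)=\epsilon\,\Theta^{\mathcal E}_{z\bar z}+\pi^2\epsilon^{-1}[\Phi,\Phi^*].\tag{1}$$

**The singular metric.** Let $R\subset Y$ be the ramification divisor. The bundle $\mathcal N^2(-R)$ has degree zero, so it has a flat metric, unique up to a constant. This induces a flat metric on $\mathcal N|_{Y\setminus R}$.

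Away from the branch fibres, $V$ is locally the sum of two Hermitian line bundles, one for each sheet of $Y$. Declaring them orthogonal defines a metric $H_\infty$, independent of $\epsilon$. Both terms in (1) vanish for it, so $K(H_\infty)=0$.

**Near a branch point.** Centre $z$ at the branch point and let $D=\{|z|<2r_0\}$. Here $r_0$ is fixed and so small that these closed discs are embedded and disjoint. Put $t=w^*-\frac12\operatorname{tr}\Phi$. Then $Y$ is given by $t^2=f(z)$, with $f$ holomorphic near $\overline D$. Since $Y$ is smooth, $f$ has a simple zero at $0$ and no other zero in $\overline D$.

For a holomorphic frame $\sigma$ of $\mathcal N$ on the disc $\varphi^{-1}(D)$, the section $t\sigma^2$ is a frame of $\mathcal N^2(-R)$. Thus $\log(|t||\sigma|^2)$ is harmonic, and we can choose $\sigma$ with $|\sigma|^2=1/(2|t|)$. In the frame $(\sigma,t\sigma)$ of $\mathcal E$,
$$\Phi=\tfrac12(\operatorname{tr}\Phi)\,\mathrm{Id}+\begin{pmatrix}0&f\\1&0\end{pmatrix},\qquad H_\infty=\operatorname{diag}(|f|^{-1/2},|f|^{1/2}).$$
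For $H=\operatorname{diag}(e^{-U},e^U)$, with $U$ a real function of $z$, formula (1) becomes
$$K(H)=\frac\epsilon4\Big(\Delta U-4\pi^2\epsilon^{-2}\big(e^{2U}-|f|^2e^{-2U}\big)\Big)\operatorname{diag}(1,-1),\tag{2}$$
where $\Delta=4\partial_z\partial_{\bar z}$. Let $u=u_\epsilon$ be the solution, provided by Lemma 1 below, of
$$\Delta u=4\pi^2\epsilon^{-2}\big(e^{2u}-|f|^2e^{-2u}\big)\ \text{ in }D,\qquad u=\tfrac12\log|f|\ \text{ on }\partial D.\tag{3}$$

**Gluing.** Fix a smooth function $\rho:D\to[0,1]$ that equals $1$ for $|z|\le r_0$ and $0$ for $|z|\ge4r_0/3$. Outside the branch discs, set $H_{0,\epsilon}=H_\infty$. Over $D$, let $H_{0,\epsilon}$ be
$$(1-\rho)H_\infty+\rho\operatorname{diag}(e^{-u},e^u),$$
conformally rescaled to have determinant one. With $v=u-\frac12\log|f|$, this reads
$$H_{0,\epsilon}=\operatorname{diag}(e^{-U},e^U),\qquad U=\tfrac12\log|f|+W,\qquad W=\tfrac12\log\frac{1-\rho+\rho e^{v}}{1-\rho+\rho e^{-v}}.\tag{4}$$
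In particular $U=u$ for $|z|\le r_0$.

**Comparison with Fu's notation.** In [Fu1, FZ] the flat metric on $\mathcal N$ is written as $e^{G/2}$, for a Green function $G$. Their local factor $e^{g_a}$, with $g_a$ harmonic, is absorbed here into $\sigma$. They write the curve locally as $(w^*)^2=z$. This is the case $f=z$, and then (4) is exactly their metric.

We allow general $f$ so that $z$ can remain the flat coordinate. Alternatively, one can keep their radial model for every $Y$ by using the coordinate $\xi$ with $f\,dz^2=\xi\,d\xi^2$ and replacing $t$ by $t\,dz/d\xi$. This multiplies (2) by the fixed positive function $|d\xi/dz|^2$ and does not affect the proof.

## 3. Conventions

Write $a\lesssim b$ if there is $N$ such that $a\le\epsilon^{-N}b$ for all sufficiently small $\epsilon$. Call a family of smooth functions $g=g_\epsilon$ on an open set *moderate* if $\|g\|_{C^k(S)}\lesssim1$ for each $k$ and each compact subset $S$. The exponent $N$ may depend on $k$ and $S$. For metrics and endomorphisms, the term refers to their entries in local frames independent of $\epsilon$.

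Sums, products and derivatives of moderate families are moderate. If $g$ is real, moderate and uniformly bounded, and $\Psi$ is a fixed smooth function, then $\Psi(z,g)$ is moderate by the chain rule.

We use the gradient estimate for Poisson's equation [GT, Theorem 3.9]. If $g$ is smooth on a closed Euclidean ball with centre $p$ and radius $r$, then
$$|dg(p)|\le C\big(r^{-1}\sup|g|+r\sup|\Delta g|\big).\tag{5}$$
The suprema are over the ball, and $C$ depends only on the dimension. Applying (5) with a fixed radius to the derivatives of $g$ gives the following rule.

> **(B)** If the derivatives of $g$ and $\Delta g$ of order at most $k$ are $\lesssim1$ on compact subsets, then so are the derivatives of $g$ of order $k+1$.

## 4. The curvature estimate

Let $\Omega=\{3r_0/4<|z|<2r_0\}$.

**Lemma 1.** *For $0<\epsilon\le1$, problem (3) has a unique smooth solution $u$. The families $u$ and $e^{au}$, for each fixed $a\in\mathbb R$, are moderate on $D$. There is $c>0$ such that $e^{c/\epsilon}v$ is uniformly bounded and moderate on $\Omega$.*

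*Proof.* Denote the right side of the equation in (3) by $F(z,u)$. For a large constant $A$, independent of $\epsilon$, set
$$u_-=\log\epsilon+|z|^2-A,\qquad u_+=A.$$
Then $u_-\le u_+$, the boundary values in (3) lie between $u_-$ and $u_+$, and
$$\Delta u_-=4\ge4\pi^2e^{2|z|^2-2A}\ge F(z,u_-),\qquad\Delta u_+=0\le F(z,u_+).$$
Under these conditions the method of sub- and supersolutions [Sa] gives a smooth solution with $u_-\le u\le u_+$. It is unique by the maximum principle, since $F$ increases in $u$.

These bounds give $|u|\lesssim1$ and $e^{au}\lesssim1$. If the derivatives of $u$ up to order $k$ are $\lesssim1$ on compact subsets, then so are those of $e^{au}$, and hence those of $\Delta u=F(z,u)$. By (B) and induction, $u$ and $e^{au}$ are moderate.

On the punctured disc, $v$ satisfies
$$\Delta v=8\pi^2\epsilon^{-2}|f|\sinh2v.\tag{6}$$
So $v$ has no negative interior minimum. It vanishes on $\partial D$ and tends to $+\infty$ at $0$. Hence $v\ge0$.

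Now work on the annulus $r_0/2\le|z|\le2r_0$, and let $\mu>0$ be the minimum of $4\pi|f|^{1/2}$ there. Since $u\le A$, we have $v\le A'$ for a constant $A'$. Equation (6) gives $\Delta v\ge\mu^2\epsilon^{-2}v$. The function
$$\beta=A'e^{-\mu(|z|-r_0/2)/\epsilon}$$
satisfies $\Delta\beta\le\mu^2\epsilon^{-2}\beta$, and $\beta\ge v$ on both boundary circles. The maximum principle gives $v\le\beta$. Thus $g=e^{c/\epsilon}v$ is uniformly bounded on $\Omega$, where $c=\mu r_0/4$.

Finally, (6) can be written as
$$\Delta g=\Big(8\pi^2\epsilon^{-2}|f|\,\frac{\sinh2v}{v}\Big)g.$$
The coefficient is moderate on $\Omega$, because $v$ is moderate and uniformly bounded there. By (B) and induction, $g$ is moderate. ∎

Take the smallest $c$ over the branch points, and put
$$\eta=e^{-c/\epsilon},\qquad H_0=H_{0,\epsilon},\qquad K=K(H_0).$$

**Corollary 2.** *The families $H_0$, $H_0^{-1}$ and $K/\eta$ are moderate on $X$, and $\operatorname{tr}K=0$.*

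*Proof.* Outside the discs $\{|z|\le4r_0/3\}$, we have $H_0=H_\infty$ and $K=0$. For $|z|<r_0$, we have $U=u$, so $e^{\pm U}$ are moderate and $K=0$. On $\Omega$, formulas (2) and (4) give
$$K=\frac\epsilon4\big(\Delta W-8\pi^2\epsilon^{-2}|f|\sinh2W\big)\operatorname{diag}(1,-1).$$
Both $W$ and $\sinh2W$ are fixed smooth functions of $(z,v)$ that vanish at $v=0$. Each therefore has the form $v\,\Psi(z,v)$ with $\Psi$ smooth. By Lemma 1, $e^{\pm U}$ and $K/\eta$ are moderate on $\Omega$. ∎

## 5. The $C^0$ estimate

Write $h=H_\epsilon$. In the coordinates $\zeta_1=\epsilon^{-1/2}z$ and $\zeta_2=\epsilon^{1/2}w$, the metric $\omega_\epsilon$ is Euclidean. Its Laplacian is $\Delta_\epsilon=4\sum_j\partial_j\partial_{\bar j}$, where $\partial_j=\partial/\partial\zeta_j$. Let $\nabla$ be the Chern connection of $H_0$. Adjoints and Hilbert–Schmidt norms $|\cdot|$ refer to $H_0$.

The standard identity $\Theta(H_{1,\epsilon})=\Theta(H_0)+\bar\partial(h^{-1}\nabla^{1,0}h)$, as in [Do, UY], turns the Hermitian Yang–Mills equation into
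$$\sum_j\nabla_{\bar j}(h^{-1}\nabla_jh)=K.$$
Its trace is $\Delta_\epsilon\log\det h=0$, which justifies the normalization $\det h=1$. Expanding gives
$$\sum_j\nabla_{\bar j}\nabla_jh=\sum_j(\nabla_{\bar j}h)\,h^{-1}\,\nabla_jh+hK.\tag{7}$$

We also need the Poincaré inequality
$$\int_X|S|^2\lesssim\int_X\sum_j|\nabla_{\bar j}S|^2,\tag{8}$$
uniformly over all smooth trace-free endomorphisms $S$. We prove it as in [FZ]. Fix metrics on $X$ and $V$. Every holomorphic endomorphism of a stable bundle is scalar [Ko, Chapter V, Corollary 7.14]. So the elliptic operator $\bar\partial^*\bar\partial$ has no kernel on trace-free endomorphisms, and its lowest eigenvalue there is positive. This is (8) for the fixed metrics. By Corollary 2, passing to $H_0$ and $\omega_\epsilon$ changes all norms by at most a power of $\epsilon$.

**Proposition 3.** $\max_X|h-\mathrm{Id}|\lesssim\eta$.

*Proof.* Put
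$$\tau=\operatorname{tr}h,\qquad h^\circ=h-\tfrac\tau2\,\mathrm{Id},\qquad m=\max_X|h^\circ|,\qquad\delta=\max_X|K|\lesssim\eta.$$
The eigenvalues of $h$ are positive with product one. Therefore
$$|h^\circ|^2=\tfrac12\tau^2-2,\qquad2\le\tau\le2+2m.\tag{9}$$

Take the trace of (7). We have $(\nabla_jh)^*=\nabla_{\bar j}h$ and $h^{-1}\ge\tau^{-1}\mathrm{Id}$. Also $\operatorname{tr}(hK)=\operatorname{tr}(h^\circ K)$, since $K$ is trace-free. Hence
$$\tfrac14\Delta_\epsilon\tau\ge\tau^{-1}\sum_j|\nabla_{\bar j}h|^2-m\delta.$$
By (9), $\Delta_\epsilon|h^\circ|^2\ge\tau\Delta_\epsilon\tau$. Since $|\nabla_{\bar j}h|\ge|\nabla_{\bar j}h^\circ|$, we obtain
$$\tfrac14\Delta_\epsilon|h^\circ|^2\ge\sum_j|\nabla_{\bar j}h^\circ|^2-E,\qquad\text{where }E=2m(1+m)\delta.\tag{10}$$

We use (10) twice. First, integrating it over $X$ and applying (8) gives
$$\int_X|h^\circ|^2\lesssim E.$$

Second, let $p$ be a point where $|h^\circ|=m$. For $\epsilon<1/4$, the $\omega_\epsilon$-ball of radius $\epsilon$ about $p$ is an embedded Euclidean ball of volume $\pi^2\epsilon^4/2$. By (10), the function $|h^\circ|^2+\frac E2|\zeta-\zeta(p)|^2$ is subharmonic on this ball. The mean value inequality gives
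$$m^2\le\frac2{\pi^2\epsilon^4}\int_X|h^\circ|^2+\frac{E\epsilon^2}2\lesssim E.$$

Thus $m\le\epsilon^{-N}\eta\,(1+m)$ for some $N$. For small $\epsilon$ we have $\epsilon^{-N}\eta\le\frac12$, so $m\le2\epsilon^{-N}\eta$. Finally, $h-\mathrm{Id}=h^\circ+(\frac\tau2-1)\mathrm{Id}$, and $0\le\frac\tau2-1\le m$ by (9). ∎

## 6. Higher derivatives

Cover $X$ by finitely many fixed balls $O_\alpha$ in the coordinates $(z,w)$. Choose them so small that $V$ has a fixed holomorphic frame near the closure of each doubled ball $2O_\alpha$. For an endomorphism $S$, let $\|S\|_k$ be the largest of the $C^k(O_\alpha)$ norms of its matrices. The transition functions are fixed, so the $C^k(2O_\alpha)$ norms are at most $C_k\|S\|_k$.

**Proposition 4.** $\|h-\mathrm{Id}\|_k\lesssim\eta$ *for every $k\ge0$.*

*Proof.* Put $s=h-\mathrm{Id}$. The case $k=0$ follows from Proposition 3 and Corollary 2. Suppose $\|s\|_k\lesssim\eta$, and let $y=\|s\|_{k+1}$, which is finite for each $\epsilon$.

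In our frames, $\nabla_{\bar j}=\partial_{\bar j}$ and $\nabla_j=\partial_j+[\theta_j,\cdot\,]$. The connection matrices $\theta_j=H_0^{-1}\partial_jH_0$ are moderate by Corollary 2. Equation (7) reads
$$\tfrac14\Delta_\epsilon s=\sum_j\Big((\partial_{\bar j}s)\,h^{-1}\big(\partial_js+[\theta_j,s]\big)-\partial_{\bar j}[\theta_j,s]\Big)+hK.$$
By the inductive hypothesis, $h$ and $h^{-1}=(\operatorname{tr}h)\mathrm{Id}-h$ are bounded in $C^k$. The Leibniz rule therefore gives
$$\|\Delta_\epsilon s\|_{C^k(2O_\alpha)}\lesssim y^2+y+\eta.$$

For small $\epsilon$, every $\omega_\epsilon$-ball of radius $r\le\epsilon$ centred in $O_\alpha$ lies in $2O_\alpha$. On these balls apply (5), in the coordinates $\zeta$, to the derivatives of the entries of $s$ of order at most $k$. These derivatives commute with $\Delta_\epsilon$, and changing between $\zeta$ and $(z,w)$ costs only a power of $\epsilon$. Hence there is $L=\epsilon^{-N}$, with $N\ge1$ independent of $r$, such that
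$$y\le L\big(r^{-1}\eta+r\,y(1+y)\big)\qquad\text{for all }0<r\le\epsilon.$$
Choose $r=1/\big(2L(1+y)\big)$, as in the usual proof of interpolation inequalities. Then
$$y\le2L^2\eta\,(1+y)+\tfrac12y.$$
For small $\epsilon$ we have $2L^2\eta\le\frac14$. It follows that $y\le8L^2\eta$, which completes the induction. ∎

**Proof of the Theorem.** Corollary 2 and Proposition 4 give both estimates in fixed frames.

Fu's unitary frames are obtained by normalizing fixed $H_0$-orthogonal frames. Over a branch disc the change of frame is $\operatorname{diag}(e^{U/2},e^{-U/2})$, up to a fixed factor. Elsewhere it is independent of $\epsilon$. By Lemma 1 and (4), this matrix and its inverse are moderate. So the estimates also hold in the unitary frames, after increasing $N$. ∎
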